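\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{{\rm R}}
\newcommand{\BR}{{\rm br}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}{{\rm size}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Finite Representations for Interim Correlated Rationalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the joint distributions of the state and the interim correlated rationalizable action sets that common priors can induce in a finite game. They are the marginals of those distributions on a finite set of elimination schedules that satisfy linear obedience inequalities and pass a finite test that elimination can start. No assumption on payoffs is needed. Each such distribution is induced exactly by a finite type space, which can also match any given number of rounds of elimination. The closure of the set is an explicit polytope, so the value of an information design problem is that of a linear program. We also determine how large the type spaces must be. With at least three players and $d+1$ actions each, approximation within $\eps$ takes, in the worst case, a tower of $d-1$ exponentials in $\Theta(1/\eps)$ types. With two players and at least four actions the tower is one level lower.
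\end{abstract}

\section{Introduction}\label{sec:intro}

Interim correlated rationalizability, or ICR, assigns to each type the actions that survive iterated deletion of never-best responses \citep{dekel2007}. A common prior therefore induces a joint distribution of the state and the surviving action sets, which we call its \emph{outcome}. An analyst who knows the payoffs but not the information needs the set of all outcomes. So does a designer who chooses the information but cannot select among rationalizable actions.

For equilibrium, the corresponding set is described by finitely many obedience inequalities, and finitely many signals suffice \citep{aumann1987,bergemann2016}. \citet{gv2026} obtain a countable counterpart for ICR. They show that every distribution of the state and the hierarchy of surviving sets is generated on a countable space of records, with at most $2|A_i|$ obedience conditions for each record. A record contains the rounds at which actions are deleted, so the whole system has infinitely many unknowns and constraints. They also show that finite type spaces approximate every outcome, and they leave the characterization of the induced behavior for future work.

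Our main result, Theorem~\ref{thm:main}, replaces the countable system by a finite one and the approximation by an equality, for every finite game. A \emph{plan} lists the actions a player deletes, in order, each with a mixed action that dominates it. A \emph{schedule} consists of a state, a plan for each player, and an order in which all the deletions occur. It contains no dates. A distribution of the state and action sets is an outcome if and only if it comes from a distribution over schedules with three properties. Knowing only her own plan, each player finds her remaining actions to be best responses. She finds each deletion strictly justified by the deletions scheduled before it. Finally, a finite recursion confirms that the deletions can get started. Every outcome is then induced exactly by a finite type space.

Necessity follows by averaging. For sufficiency we must give the schedule dates, and there are three obstacles. A player who deletes several actions sees the gaps between her dates, which can reveal the schedule. The conditions that keep actions rationalizable may hold with equality, so they tolerate no error in beliefs. And the game need not have states with dominant actions from which to start. We draw the dates so that they reveal exactly nothing, at the price of putting them in the wrong order with small probability. We then repair the affected types with a short chain of types whose deletions come early, which the recursion supplies.

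The characterization has three consequences. The set of outcomes is a finite union of relatively open polytopes, and its closure is a polytope that we compute (Theorem~\ref{thm:geometry}). The finite type space can also reproduce any given number of rounds of the hierarchy (Theorem~\ref{thm:hierarchy}); it cannot in general reproduce all of them. And adding a played action to each plan characterizes rationalizable state--action distributions (Corollary~\ref{cor:actions}).

The type spaces we construct are very large, and Theorem~\ref{thm:size} shows that this cannot be avoided. With three or more players, the worst-case number of types needed to approximate every outcome within $\eps$ is $\Theta(1/\eps)$ for two actions, $2^{\Theta(1/\eps)}$ for three, $2^{2^{\Theta(1/\eps)}}$ for four, and so on. The lower bound also applies to the number of rounds of deletion, even on infinite type spaces.

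Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:char} states the characterization and proves necessity. Section~\ref{sec:finite} constructs the finite type spaces, and Section~\ref{sec:size} determines their size.

\section{Related Literature}\label{sec:lit}

The closest paper is \citet{gv2026}, described above, which builds on \citet{gv2026sts}. We take from it the model, the pooling of types with a common record, and the use of convex cones of beliefs to preserve finitely many rounds. A chapter of \citet{veiel2025}, joint with Gossner, announces that a finitely parameterized family of information structures generates all rationalizable outcomes and that these form a convex polyhedron. We know that chapter only through its abstract and do not use it. We claim no priority for polyhedrality as such. Our contributions are the explicit conditions, which also decide which boundary points are attained, the exact realization by finitely many types, and the sharp bounds on size.

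Our condition on deletions extends the sequential obedience of \citet{mot2024}, which has roots in \citet{oyama2020}. They treat binary-action supermodular games with a dominance state, where each player has one step and a schedule is an order of players. Concealing a player's rank in that order is also the idea of \citet{halac2021}. We allow any number of actions and drop both supermodularity and the dominance state. \citet{mathevet2020} approach general design problems through distributions of belief hierarchies.

Chains of types with rapidly decreasing probabilities go back to \citet{rubinstein1989}. \citet{lipman2003} matches finitely many orders of belief with a finite common-prior model, which does not control the limit of the deletion process. \citet{dekel2006} show that finite common-prior types are not dense in a topology that compares behavior across games. There is no conflict with our result, in which the game is fixed.

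The way we hide an order in a list of dates is due to \citet{jakobsen2015} and \citet{jsc2016}; see also \citet{gravin2023}. They construct random increasing sequences whose subsequences are almost indistinguishable, and show that towers of exponentials are necessary and sufficient for this. Lemma~\ref{lem:clock} is a variant of their construction. Our lower bound must in addition extract indistinguishability from rationalizability, using only $d+1$ actions and only inequalities between different players' dates. It uses the stepping-up function of \citet{ehr1965}.

\section{Model}\label{sec:model}

\paragraph{Notation}
We write $[q]=\{1,\dots,q\}$, $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Distances between distributions are in total variation. Inclusions between profiles of sets are coordinatewise.

\paragraph{Games and common priors}
A game has a set $N$ of $n\ge2$ players, a finite set $K$ of states, finite action sets $A_i$, and payoffs $u_i\colon K\times A\to\mathbb R$. Let $\mathcal A_i$ be the set of nonempty subsets of $A_i$, and assume $d=\max_i|A_i|-1\ge1$. A \emph{common prior} is a probability $P$ on $K\times\prod_iT_i$, where the $T_i$ are standard Borel spaces, together with regular conditional beliefs $P(\cdot\mid t_i)$. It is \emph{finite} if all $T_i$ are finite.

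\paragraph{Interim correlated rationalizability}
For $p\in\Delta(K\times\mathcal A_{-i})$, a \emph{conjecture} is a distribution of $(k,B_{-i},a_{-i})$ with marginal $p$ under which $a_{-i}\in B_{-i}$. Let $\BR_i(p)$ be the set of actions that are optimal under some conjecture. Put $\R_i^0=A_i$, and let $\R_i^m(t_i)$ be the value of $\BR_i$ at the belief of $t_i$ about $(k,\R_{-i}^{m-1})$. The terminal set is $\R_i^\infty=\bigcap_m\R_i^m$. The \emph{outcome} $\nu_P$ is the law of $(k,\R^\infty)$, and $\mathcal V\subseteq\Delta(K\times\mathcal A)$ is the set of all outcomes.

For $a\in A_i$ and $\sigma\in\Delta(A_i)$, define
$$
g_{a,\sigma}(k,B_{-i})=\min_{a_{-i}\in B_{-i}}\bigl[u_i(k,\sigma,a_{-i})-u_i(k,a,a_{-i})\bigr].
$$
The next lemma is the duality of \citet{pearce1984}, with finitely many dominating strategies.

\begin{lemma}[Certificates]\label{lem:cert}
There is a finite set $\Sigma_i\subseteq\Delta(A_i)$, containing the pure actions, such that for all $a$ and $p$ we have $a\notin\BR_i(p)$ if and only if $\E_p\,g_{a,\sigma}>0$ for some $\sigma\in\Sigma_i$.
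\end{lemma}

\begin{proof}
By the minimax theorem, applied to conjectures and mixed actions, $a\in\BR_i(p)$ if and only if $\max_\sigma\E_p\,g_{a,\sigma}\le0$. The finitely many affine functions $\sigma\mapsto u_i(k,\sigma,a_{-i})-u_i(k,a,a_{-i})$ cut $\Delta(A_i)$ into polytopes on which their order is constant. On each polytope, $\E_p\,g_{a,\sigma}$ is affine in $\sigma$ for all $a$ and $p$. Let $\Sigma_i$ consist of the vertices.
\end{proof}

We call $g_{a,\sigma}$, for $\sigma\in\Sigma_i$, a \emph{certificate against $a$}. Certificates are \emph{monotone}: they weakly increase when the opponents' sets shrink. By induction, the maps $\R_i^m$ are measurable and decrease in $m$. Each sequence $\R_i^m(t_i)$ is eventually constant, so bounded convergence gives
\begin{equation}\label{eq:terminal}
\E\bigl[g(k,\R_{-i}^\infty)\mid t_i\bigr]\le0
\quad\text{for every certificate $g$ against an action in $\R_i^\infty(t_i)$.}
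\end{equation}

\subsection{Examples}

\paragraph{Example 1: Strictness.}
Take the electronic-mail payoffs of \citet{gv2026}. Two players choose $a$ or $b$. In state $k_B$, the gain from $b$ over $a$ is $1$. In state $k_G$, it is $1$ against $b$ and $-1$ against $a$. Let $k_B$ have probability $\pi$, and let a fair coin decide who deletes $a$ first. A player who sees neither the state nor the coin has worst-case expected gain $\pi$ when her turn comes. For every $\pi>0$, our theorem gives a finite prior in which all types have terminal set $\{b\}$. For $\pi=0$, action $a$ is never deleted. Thus $\mathcal V$ need not be closed.

\paragraph{Example 2: Getting started.}
Now take one state, with gain $2$ against $b$ and $-1$ against $a$. The fair coin gives each player a worst-case expected gain of $1/2$. Yet no type can be the first to delete $a$, so both actions always survive. Strict inequalities on orders of deletion are therefore not sufficient.

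\section{Finite Characterization of Outcomes}\label{sec:char}

A \emph{plan} $\ell_i$ is a list $(g^1,\dots,g^{|\ell_i|})$ of certificates against distinct actions $a^1,\dots,a^{|\ell_i|}$, where $0\le|\ell_i|<|A_i|$. Its \emph{steps} are the pairs $(i,r)$ with $r\in[|\ell_i|]$. Write $B_i(\ell_i,r)=A_i\setminus\{a^1,\dots,a^r\}$ and $B_i(\ell_i)=B_i(\ell_i,|\ell_i|)$. Let $L_i$ be the finite set of plans of player $i$.

A \emph{schedule} is a triple $\omega=(k,\ell,\prec)$, where $k\in K$, $\ell\in L=\prod_iL_i$, and $\prec$ is a linear order on all steps of $\ell$ that respects the order within each plan. The set $\Omega$ of schedules is finite. Let $B_{-i}^\omega(r)$ be the profile of opponents' sets left after the steps that precede $(i,r)$.

For $\mu\in\Delta(\Omega)$, let $\bar\mu$ be the law of $(k,\ell)$ and $\nu_\mu$ the law of $(k,B(\ell))$. Let $\mu_{\ell_i}=\bar\mu(\cdot,\ell_i,\cdot)$, a measure on $K\times L_{-i}$ with total mass $\mu(\ell_i)$. The plan $\ell_i$ is \emph{used} if $\mu(\ell_i)>0$.

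Suppose $h$ assigns to each plan $\ell_j$ a number $h(\ell_j)\le|\ell_j|$ of completed steps. For a measure $p$ on $K\times L_{-i}$, put
$$
\langle p,g\rangle_h=\sum_{k,\ell_{-i}}p(k,\ell_{-i})\,g\bigl(k,(B_j(\ell_j,h(\ell_j)))_{j\ne i}\bigr).
$$
We omit the subscript when all steps are completed. Let $\mathcal C(\ell_i)$ be the cone of nonnegative measures $p$ that satisfy the \emph{terminal inequalities}: $\langle p,g\rangle\le0$ for every certificate $g$ against an action in $B_i(\ell_i)$.

\begin{definition}[Obedience]
A distribution $\mu$ is \emph{obedient} if, for every plan $\ell_i$ and every step $r$ of it,
\begin{gather}
\mu_{\ell_i}\in\mathcal C(\ell_i),\label{eq:T}\\
\sum_{\omega:\ i\text{ has plan }\ell_i}\mu(\omega)\,g^r\bigl(k,B_{-i}^\omega(r)\bigr)\ge0.\label{eq:S}
\end{gather}
It is \emph{strictly obedient} if, in addition, \eqref{eq:S} is strict for every step of every used plan.
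\end{definition}

The obedient distributions form a polytope $\mathcal O$. The remaining condition rules out Example 2. Fix $\mu\in\mathcal O$. A belief $p\in\Delta(K\times L_{-i})$ is \emph{available} to $\ell_i$ if
$$
p\in\mathcal C(\ell_i),\qquad
\mu_{\ell_i}-\delta p\in\mathcal C(\ell_i)\ \text{ for some }\delta>0,\qquad
\langle p,g^r\rangle>0\ \text{ for all steps }r.
$$
Thus a small fraction of the players holding $\ell_i$ can be given the belief $p$ without violating anyone's terminal inequalities.

\begin{definition}[Groundedness]
Let $h^0=0$. Let $h^m(\ell_i)$ be the largest $r$ such that some belief $p$ available to $\ell_i$ has $\langle p,g^s\rangle_{h^{m-1}}>0$ for all $s\in[r]$, and let it be $0$ if no belief is available. A plan is \emph{reached} if $h^m(\ell_i)=|\ell_i|$ for some $m$. The distribution $\mu$ is \emph{grounded} if every used plan is reached. It is \emph{admissible} if it is strictly obedient and grounded.
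\end{definition}

By monotonicity, $h^m$ increases with $m$, so the recursion stops after a number of rounds bounded in terms of the game. Each round asks whether finitely many linear systems are feasible.

\begin{theorem}[Finite Representation]\label{thm:main}
For every finite game and every $\nu\in\Delta(K\times\mathcal A)$, the following are equivalent:
\begin{enumerate}
\item $\nu$ is the outcome of a common prior;
\item $\nu=\nu_\mu$ for an admissible $\mu\in\Delta(\Omega)$;
\item $\nu$ is the outcome of a finite common prior.
\end{enumerate}
\end{theorem}

The implication $(3)\Rightarrow(1)$ is trivial, and $(2)\Rightarrow(3)$ is proved in Section~\ref{sec:finite}.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Fix $P$. For each type, list the deleted actions in the order of their rounds of deletion $\theta_i^1\le\theta_i^2\le\cdots$, and attach to each a certificate that is positive in that round. Break ties by fixed rules. This gives a measurable plan $\ell_i(t_i)$ with $B_i(\ell_i)=\R_i^\infty$ and
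\begin{equation}\label{eq:round}
\E\bigl[g^r(k,\R_{-i}^{\theta_i^r-1})\mid t_i\bigr]>0\quad\text{for every step }r.
\end{equation}
Order all steps by round, then by player, then by step number. Let $\mu$ be the law of the resulting schedule, so that $\nu_\mu=\nu_P$.

By \eqref{eq:terminal}, each type's belief about $(k,\ell_{-i})$ lies in $\mathcal C(\ell_i)$. Integrating gives \eqref{eq:T}. Every deletion from an earlier round precedes $(i,r)$, so $B_{-i}^\omega(r)\subseteq\R_{-i}^{\theta_i^r-1}$. Monotonicity and \eqref{eq:round} give \eqref{eq:S}, strictly for used plans.

For a used plan $\ell_i$, let $\hat h^m(\ell_i)$ be the largest $r$ for which the set of types with plan $\ell_i$ and $\theta_i^r\le m$ has positive probability, where $\theta_i^0=0$. This equals $|\ell_i|$ for large $m$, so it suffices to show $h^m\ge\hat h^m$ on used plans. This holds for $m=0$. If it holds for $m-1$, then almost surely
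$$
\R_j^{m-1}\supseteq B_j\bigl(\ell_j,\hat h^{m-1}(\ell_j)\bigr)\supseteq B_j\bigl(\ell_j,h^{m-1}(\ell_j)\bigr)\quad\text{for all }j.
$$
Let $S$ be the set of types that attains $\hat h^m(\ell_i)$, and let $p$ be the law of $(k,\ell_{-i})$ given $t_i\in S$. Both $p$ and $\mu_{\ell_i}-P(S)p$ are integrals of beliefs in $\mathcal C(\ell_i)$, so they lie in that cone. By \eqref{eq:round} and monotonicity, $\langle p,g^s\rangle>0$ for all steps $s$. Hence $p$ is available. For $s\le\hat h^m(\ell_i)$ we have $\theta_i^s\le m$ on $S$, so \eqref{eq:round} and the displayed inclusions give $\langle p,g^s\rangle_{h^{m-1}}>0$. Thus $h^m(\ell_i)\ge\hat h^m(\ell_i)$.
\end{proof}

\subsection{The Set of Outcomes}

For a set $L'$ of plans, let $\mathcal O(L')$ be the face of $\mathcal O$ on which only plans in $L'$ are used. Let $L^*$ be the set of plans used by some admissible distribution.

\begin{theorem}[Geometry of Outcomes]\label{thm:geometry}
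The set $\mathcal V$ is convex and is a finite union of relatively open polytopes. Its closure is the polytope
$$
\overline{\mathcal V}=\{\nu_\mu:\mu\in\mathcal O(L^*)\}.
$$
The following procedure ends with $L'=L^*$. Start with the set $L'$ of all plans. Choose $\mu$ in the relative interior of $\mathcal O(L')$, and remove every plan that is unused, has equality in \eqref{eq:S} at some step, or is not reached. Repeat until nothing is removed.
\end{theorem}

\begin{proof}
The polytope $\mathcal O$ is defined within $\Delta(\Omega)$ by nonnegativity, \eqref{eq:T} and \eqref{eq:S}. Write $\mu\trianglelefteq\mu'$ if each of these inequalities that is slack at $\mu$ is slack at $\mu'$. For $p\in\mathcal C(\ell_i)$, the condition that $\mu_{\ell_i}-\delta p\in\mathcal C(\ell_i)$ for some $\delta>0$ says that every inequality of the cone that binds at $\mu_{\ell_i}$ binds at $p$. So if $\mu\trianglelefteq\mu'$, beliefs available under $\mu$ are available under $\mu'$, and $h^m$ is at least as large under $\mu'$. This proves:
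\begin{itemize}
\item[$(*)$] If $\mu$ is admissible and $\mu\trianglelefteq\mu'\in\mathcal O$, then every plan used by $\mu$ is used, strict in \eqref{eq:S}, and reached under $\mu'$.
\end{itemize}
By $(*)$, admissibility is constant on the relative interior of each face of $\mathcal O$, and mixtures of admissible distributions are admissible. With Theorem~\ref{thm:main}, this gives the first assertion. It also gives an admissible $\mu^*$ that uses all of $L^*$. For $\mu\in\mathcal O(L^*)$ and $\eps\in(0,1]$, the mixture $(1-\eps)\mu+\eps\mu^*$ is admissible by $(*)$. This gives the formula for the closure.

As long as $L'\supseteq L^*$, a relative interior point $\mu$ of $\mathcal O(L')$ satisfies $\mu^*\trianglelefteq\mu$. So no plan of $L^*$ is ever removed. When the procedure stops, $\mu$ is admissible and uses all of $L'$, so $L'=L^*$.
\end{proof}

\begin{corollary}[Information Design]
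Let $\pi\in\Delta(K)$ have full support and let $w\colon K\times\mathcal A\to\mathbb R$. The supremum of $\E_{\nu_P}w$ over common priors with state marginal $\pi$ equals the maximum of $\E_{\nu_\mu}w$ over $\mu\in\mathcal O(L^*)$ with state marginal $\pi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, admissible distributions exist with every state marginal. Mixing a small weight of $\mu^*$ with a suitable one, we may assume that $\mu^*$ has marginal $\pi$. Now use the mixtures $(1-\eps)\mu+\eps\mu^*$.
\end{proof}

For example, $w(k,B)=\min_{a\in B}v(k,a)$ describes a designer with payoff $v$ who expects the worst rationalizable profile.

\section{Finite Type Spaces}\label{sec:finite}

\subsection{Clocks}

The obvious way to date a schedule is to number its steps consecutively from a random starting point. A player with two steps then learns how many opponents' steps lie between them. We need dates that carry no such information.

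An \emph{interleaving} is a linear order on $N\times[d]$ in which $(i,r)$ precedes $(i,r+1)$. Tuples $(x^i)_{i\in N}$ \emph{follow} it if the numbers $x^i_r$ increase strictly along it.

\begin{definition}[Clock]
A \emph{clock} with error $\eps$ and horizon $H$ is a distribution $\lambda$ on increasing tuples in $[H]^d$ with the following property. For every interleaving there are random tuples $(x^i)_{i\in N}$, each with law exactly $\lambda$, that follow it with probability at least $1-\eps$.
\end{definition}

Define
$$
\tau(n,d)=\begin{cases}d-2&\text{if $n=2$ and $d\ge3$,}\\ d-1&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{lem:clock}
There is $C=C(n,d)$ such that for every $\eps\in(0,1]$ there is a clock with error $\eps$ and horizon at most $\exp_{\tau(n,d)}(C/\eps)$. If $n=d=2$, horizon $C/\eps^2$ suffices.
\end{lemma}

The proof is in Appendix~\ref{app:clock}.

\subsection{The Construction}

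Taking $\eps=1$ and $\mu=\mu^*$ in the next proposition proves $(2)\Rightarrow(3)$ of Theorem~\ref{thm:main}. The general form is used in Section~\ref{sec:size}.

\begin{proposition}[Realization]\label{prop:real}
Let $\mu^*$ be admissible. There are constants $\kappa\in(0,1]$ and $M$ with the following property. Let $\eps\in(0,1]$, let $\mu\in\mathcal O$ use only plans used by $\mu^*$, and let $\lambda$ be a clock with error $\kappa\eps$. Then there is a common prior $Q$ in which player $i$ has at most $|L_i|(|\supp\lambda|+M)$ types, each carrying a plan, such that:
\begin{enumerate}[label=(\roman*)]
\item the law of $(k,\ell)$ is $(1-\eps)\bar\mu+\eps\bar\mu^*$;
\item a type with plan $\ell_i$ has a belief about $(k,\ell_{-i})$ in $\mathcal C(\ell_i)$;
\item a type with plan $\ell_i$ has terminal set $B_i(\ell_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Constants.} Consider only plans used by $\mu^*$, and let availability and $h^m$ refer to $\mu^*$. The belief $p^*_{\ell_i}=\mu^*_{\ell_i}/\mu^*(\ell_i)$ is available, by strict obedience and monotonicity. Choose $M\ge1$ with $h^M(\ell_i)=|\ell_i|$ for all plans. For $m\in[M]$, choose an available belief $p^m_{\ell_i}$ that attains $h^m(\ell_i)$. Choose $\delta\in(0,1)$ such that always $p^*_{\ell_i}-\delta p^m_{\ell_i}\in\mathcal C(\ell_i)$.

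Let $\gamma>0$ be a lower bound for the following finitely many positive numbers: the left sides of \eqref{eq:S} under $\mu^*$, divided by $\mu^*(\ell_i)$; all $\langle p^m_{\ell_i},g^r\rangle$; and $\langle p^m_{\ell_i},g^r\rangle_{h^{m-1}}$ for $r\le h^m(\ell_i)$. Monotonicity gives $\langle p^*_{\ell_i},g^r\rangle\ge\gamma$ as well. Let $\bar g>0$ bound all certificates in absolute value. Choose $\eta\in(0,1/3]$ and then $\kappa\in(0,1]$ so that
\begin{equation}\label{eq:constants}
\eta\bar g<\frac{\delta\gamma}{2n},\qquad
4\bar g\kappa\le\frac{\eta^{M+1}\gamma\,\mu^*(\ell_i)}{n}\quad\text{for all }\ell_i.
\end{equation}

\emph{Types and dates.} Let $H$ be the horizon of $\lambda$. A \emph{clock type} is a pair $(\ell_i,x)$ with $x\in\supp\lambda$. It dates step $r$ at $M+x_r$. A \emph{starter type} is a pair $(\ell_i,m)$ with $m\in[M]$. It dates step $r$ at $m$ if $r\le h^m(\ell_i)$, and at $M+H+m$ otherwise.

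Given a measure $Q$ on states and type profiles, the \emph{margin} of type $t_i$ at step $r$ is
$$
\sum_{k,t_{-i}}Q(k,t_i,t_{-i})\,g^r(k,S_{-i}),
$$
where $S_j$ is $A_j$ without the actions that $t_j$ dates strictly before this step. Margins are linear in $Q$. We build $Q$ as a mixture of three kinds of blocks, each of which satisfies (ii).

\emph{Main blocks.} To define $Q_\mu$, draw $\omega$ from $\mu$. Extend $\prec$ to an interleaving by putting the unused pairs last, draw tuples $x^i$ for this interleaving from the clock, and give player $i$ the type $(\ell_i,x^i)$. Each $x^i$ is independent of $\omega$. So the belief of $(\ell_i,x)$ is proportional to $\mu_{\ell_i}$, and (ii) holds. Let $\varphi_\mu(\ell_i,x)$ be the probability that $i$ has this type and the tuples fail to follow the interleaving. When they follow it, $S_{-i}=B^\omega_{-i}(r)$. Hence the margin is at least
$$
\lambda(x)\cdot\bigl(\text{left side of \eqref{eq:S}}\bigr)-2\bar g\,\varphi_\mu(\ell_i,x).
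$$
Define $Q_{\mu^*}$ and $\varphi_{\mu^*}$ in the same way. Since the clock has error $\kappa\eps$, there are probabilities $\rho_{\ell_i}$ on $\supp\lambda$ with
$$
\varphi_\mu(\ell_i,x)+\varphi_{\mu^*}(\ell_i,x)\le2\kappa\eps\,\rho_{\ell_i}(x).
$$

\emph{Starter blocks.} To define $Q^m$ for $m\in[M]$, draw $(k,\ell)$ from $\bar\mu^*$ and, independently, a uniform player $i$. With probability $\delta p^m_{\ell_i}(k,\ell_{-i})/p^*_{\ell_i}(k,\ell_{-i})$, promote her to the type $(\ell_i,m)$. Every player $j$ who is not promoted gets $(\ell_j,m-1)$ if $m\ge2$. If $m=1$, she gets $(\ell_j,x^j)$, with $x^j$ drawn independently from $\lambda$.

The type $(\ell_i,m)$ has probability $\mu^*(\ell_i)\delta/n$ and belief $p^m_{\ell_i}$. An unpromoted type has a belief proportional to $p^*_{\ell_i}-(\delta/n)p^m_{\ell_i}$. So (ii) holds. The opponents of $(\ell_i,m)$ are never promoted. They complete $h^{m-1}$ steps before date $m$, and all their steps before date $M+H+m$. Hence every margin of $(\ell_i,m)$ in this block is at least $\mu^*(\ell_i)\delta\gamma/n$.

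\emph{Repair block.} To define $Q^{M+1}$, draw $(k,\ell)$ from $\bar\mu^*$ and an independent uniform player $i$. Give her $(\ell_i,x)$, with $x$ drawn from $\rho_{\ell_i}$, and give every other player $j$ the type $(\ell_j,M)$. All beliefs are $p^*$, so (ii) holds. The types $(\ell_j,M)$ finish by date $M$. Hence every margin of $(\ell_i,x)$ in this block is at least $\mu^*(\ell_i)\rho_{\ell_i}(x)\gamma/n$.

\emph{The prior.} Let $\beta=1-\sum_{m=1}^{M+1}\eta^m\ge1/2$ and
$$
Q=(1-\eps)Q_\mu+\eps\Bigl(\beta Q_{\mu^*}+\sum_{m=1}^{M+1}\eta^mQ^m\Bigr).
$$
Then (i) and (ii) hold, and all types have positive probability. A starter type $(\ell_i,m)$ occurs only in $Q^m$ and $Q^{m+1}$, and it has probability at most $\mu^*(\ell_i)$ in the latter. Its margins under $Q$ are at least
$$
\eps\eta^m\mu^*(\ell_i)\Bigl(\frac{\delta\gamma}{n}-\eta\bar g\Bigr)>0.
$$
A clock type $(\ell_i,x)$ occurs only in the main blocks, in $Q^{M+1}$, and in $Q^1$, where it has probability at most $\mu^*(\ell_i)\lambda(x)$. Its margins are at least
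$$
\eps\mu^*(\ell_i)\lambda(x)\Bigl(\frac\gamma2-\eta\bar g\Bigr)
+\eps\rho_{\ell_i}(x)\Bigl(\frac{\eta^{M+1}\gamma\,\mu^*(\ell_i)}{n}-4\bar g\kappa\Bigr),
$$
which is positive by \eqref{eq:constants}.

\emph{Terminal sets.} By (ii), monotonicity and induction on $m$, every type has $B_i(\ell_i)\subseteq\R_i^m$. Conversely, we show by induction on $\theta$ that an action dated $\theta$ is not in $\R_i^\theta$. If this holds for earlier dates, then $\R_{-i}^{\theta-1}\subseteq S_{-i}$ for a step dated $\theta$. Its margin is positive, so its certificate is positive in round $\theta$. This proves (iii).
\end{proof}

\subsection{Hierarchies and Actions}

The proofs of $(1)\Rightarrow(2)$ and Proposition~\ref{prop:real} remain valid if plans are replaced by richer \emph{labels}. They use only that each $L_i$ is finite, that each label specifies a plan, and that $\mathcal C(\ell_i)$ is a convex cone, containing zero, of nonnegative measures that satisfy the terminal inequalities. For $(1)\Rightarrow(2)$, the label must be a measurable function of the type, and almost every belief must lie in the cone of its label. The cones need not be closed, because a convex set in finite dimension contains the mean of every bounded random vector with values in it.

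\begin{theorem}[Finite Representation of Hierarchies]\label{thm:hierarchy}
For every common prior $P$ and every integer $m_0$, some finite common prior induces the same law of $(k,\R^1,\dots,\R^{m_0},\R^\infty)$.
\end{theorem}

\begin{proof}
Label each type of $P$ with its plan and, for each $m\le m_0$, the set $\mathcal G^m$ of certificates that are positive for it in round $m$. The label records $\R_i^1,\dots,\R_i^{m_0}$. Let $\mathcal C(\ell_i)$ consist of zero and the measures that satisfy the terminal inequalities and the following condition for each $m\le m_0$: against the round-$(m-1)$ sets recorded in $\ell_{-i}$, exactly the certificates in $\mathcal G^m$ have positive integral. This convex cone contains the belief of every type with label $\ell_i$.

We obtain an admissible distribution and then a finite prior with the same law of the state and labels. By (iii), it has the recorded terminal sets. By (ii) and induction on $m$, it has the recorded sets in rounds $m\le m_0$.
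\end{proof}

The two laws of the entire hierarchy are then within $P(\R^{m_0}\ne\R^\infty)$ of each other, which tends to zero. They cannot always be equal, since a prior may induce infinitely many hierarchies \citep[Example~1]{gv2026}.

A \emph{rationalizable strategy} is a measurable selection $a_i(t_i)\in\R_i^\infty(t_i)$. Randomization is covered by appending an independent private random number to each type.

\begin{corollary}[Rationalizable Play]\label{cor:actions}
Add to each plan an action $a_i\in B_i(\ell_i)$. Theorems~\ref{thm:main} and~\ref{thm:geometry} then hold for the laws of $(k,\R^\infty,a)$ induced by common priors and rationalizable strategies. Their marginals on $K\times A$ are the rationalizable state--action distributions.
\end{corollary}

\begin{proof}
Use these labels, with cones defined by the terminal inequalities. In the finite prior, each type plays the action in its label.
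\end{proof}

\section{The Size of Finite Approximations}\label{sec:size}

Let $\size(\eps)$ be the least $s$ such that every point of $\overline{\mathcal V}$ is within $\eps$ of the outcome of a prior with at most $s$ types per player.

\begin{theorem}[Optimal Size]\label{thm:size}
Fix $n\ge2$ and $d\ge1$, and let $\tau=\tau(n,d)$.
\begin{enumerate}
\item For every game with $n$ players and $\max_i|A_i|=d+1$, there is $C$ such that $\size(\eps)\le\exp_\tau(C/\eps)$ for all $\eps\in(0,1]$. If $n=d=2$, then $\size(\eps)\le C/\eps^4$.
\item If $(n,d)\ne(2,2)$, there are such a game and $c>0$ with $\size(\eps)\ge\exp_\tau(c/\eps)$ for all small $\eps$. Moreover, there is $\nu^\circ\in\overline{\mathcal V}$ such that, for small $\eps$ and any common prior, the law of $(k,\R^H)$ is within $\eps$ of $\nu^\circ$ only if $H\ge\exp_\tau(c/\eps)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Part 1]
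Fix an admissible $\mu^*$ that uses all of $L^*$. Every point of $\overline{\mathcal V}$ is $\nu_\mu$ for some $\mu\in\mathcal O(L^*)$. Proposition~\ref{prop:real} gives a prior whose outcome is within $\eps$ of it, with constants that do not depend on $\mu$. Apply Lemma~\ref{lem:clock} and the bound $|\supp\lambda|\le H^d$. The power $d$ is absorbed in $C$ when $\tau\ge1$, and $\tau=0$ only when $d=1$.
\end{proof}

Part 2 is proved in Appendix~\ref{app:lower}. We build games in which approaching $\nu^\circ$ forces the deletions to occur in an order that depends on the state, while the dates say almost nothing about the state. An iterated logarithm of the gaps between dates then detects the state unless the dates are enormous.

\section{Conclusion}

The outcomes of ICR in a finite game can be described without type spaces or dates. It is enough to record the order of deletions, impose obedience conditional on each player's own plan, and check that deletion can start. Table~\ref{tab:summary} compares the results with the countable representation.

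\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.29\textwidth}p{0.28\textwidth}p{0.31\textwidth}}
\hline
Object & \citet{gv2026} & This paper\\
\hline
Conditions for an outcome & Countably many & Finitely many\\
Types for an exact outcome & Countably many & Finitely many\\
Types for $m_0$ rounds and the terminal sets & Countably many & Finitely many\\
Types for error $\eps$ & Finitely many, no rate & $\exp_\tau(\Theta(1/\eps))$ in the worst case, for $(n,d)\ne(2,2)$\\
\hline
\end{tabular}
\caption{Countable and finite representations.}
\label{tab:summary}
\end{table}

Two quantitative questions remain. For two players with three actions we show that the size is polynomial in $1/\eps$, but we do not determine the exponent. And the set of schedules, though finite, can be exponentially large in the numbers of players and actions; we do not determine the computational complexity of the design problem.

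\appendix

\section{Proof of the Clock Lemma}\label{app:clock}

Implied constants depend only on $n$ and $d$. Let $W=\lceil1/\eps\rceil+1$. It suffices to construct, for each interleaving, tuples that follow it and whose laws are within $O(\eps)$ of a fixed $\lambda$. Replacing each tuple by a maximally coupled copy with law $\lambda$ then gives a clock with error $O(\eps)$, and we rescale $\eps$. We use repeatedly that shifting a uniform variable by a fraction $\alpha$ of its range moves its law by at most $\alpha$.

\paragraph{One step.}
For $d=1$, let $\lambda$ be the law of a uniform $U\in[W]$, and give $U+j$ to the $j$th player in the order.

\paragraph{Two players and two steps.}
Let $\lambda$ be the law of $x=(U,U+D)$, with $U$ and $D$ independent and uniform on $[W^2]$ and $\{W+1,\dots,2W\}$. The player who moves first gets $x$. The other gets $x+(D+1,D+1)$, $x+(1,1)$ or $x+(1,-1)$, according to the interleaving. The horizon is $O(\eps^{-2})$.

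\paragraph{The exponential base cases.}
Suppose $d=2$, or $n=2$ and $d=3$. We claim that every interleaving has positions $p^i_r=\alpha_i+\beta_ir$, with $\beta_i>0$, that weakly increase along it. For $d=2$, use the ranks. For two triples $x,y$, assume that $x_2$ precedes $y_2$. If $y_1$ precedes $x_2$ and $y_2$ precedes $x_3$, use the same progression for both. If $y_1$ follows $x_2$, put $y$ at $(1,2,3)$ and $x$ at $(-t,0,t)$, with $t>0$ chosen to place $x_3$. The case in which $x_3$ precedes $y_2$ is the mirror image. This proves the claim. Fix such positions for each interleaving, scaled so that distinct positions differ by at least $1$.

Take independent uniform variables $U\in[0,W4^W]$ and $V,\xi_1,\dots,\xi_d\in[0,W]$. Let $\lambda$ be the law of
$$
\bigl(\lceil U+2W\,2^Vr+\xi_r\rceil\bigr)_{r\in[d]}.
$$
These tuples are increasing, and the horizon is $2^{O(1/\eps)}$. Given an interleaving, take an independent uniform $\zeta_p\in[0,W]$ for each distinct position $p$. If $(i,r)$ has rank $j$, set
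$$
x^i_r=\bigl\lceil U+2W\,2^Vp^i_r+\zeta_{p^i_r}+j\bigr\rceil .
$$
Before rounding, these numbers increase by at least $1$ along the interleaving, so the tuples follow it. The tuple $x^i$ is given by the formula for $\lambda$ with $U+2W2^V\alpha_i$, $V+\log_2\beta_i$ and $\zeta_{p^i_r}+j$ in place of $U$, $V$ and $\xi_r$. Given $V$, the first shift is a fraction $O(2^{-W})$ of the range. The others are fractions $O(1/W)$. So the law of $x^i$ is within $O(\eps)$ of $\lambda$.

\paragraph{Adding a step.}
Let $\lambda'$ be a clock for $d-1$ steps, with error $\eps$ and horizon $H'$. Draw $Y$ from $\lambda'$. Given $Y$, draw independent uniform $U\in[W^{H'+1}]$ and $D_r\in[W^{Y_r}]$. Let $\lambda$ be the law of the tuple with first entry $U$ and gaps $D_1,\dots,D_{d-1}$.

Given an interleaving, delete each player's first step and draw tuples $Y^i$ from $\lambda'$ for the reduced interleaving. Given these, draw $U$ and uniform $D^i_r\in[W^{Y^i_r}]$, all independently. Start a counter at $U$ and go through the original interleaving. Add $1$ at each first step and $D^i_r$ at step $(i,r+1)$. Assign to each step the new value of the counter. The resulting tuples follow the interleaving.

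Suppose the $Y^i$ follow the reduced interleaving. Condition on them and on the increments of all players other than $i$. The first entry of $x^i$ is $U$ plus a constant of size at most $ndW^{H'}$. Its $r$th gap is $D^i_r$ plus the increments of the opponents' steps in between, and each of those is at most $W^{Y^i_r-1}$. Every shift is thus a fraction at most $nd/W$ of the range. So the law of $x^i$ is within $\eps+nd^2/W$ of $\lambda$.

The horizon is at most $dW^{H'+1}$. If $H'\le\exp_j(O(1/\eps))$ with $j\ge1$, this is at most $\exp_{j+1}(O(1/\eps))$. Induction from the exponential base cases completes the proof.\qed

\section{Proof of the Lower Bound}\label{app:lower}

We prove Part 2 of Theorem~\ref{thm:size}. If each player has at most $s$ types, the deletion process stops by round $nds$. So it suffices to prove the bound on $H$ and then reduce $c$. Adding players with a single action changes nothing, so we need only two or three players. Implied constants depend only on the game.

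\subsection{Games That Enforce an Order}

Take a finite set $K_0$, an interleaving $\prec_k$ for each $k\in K_0$, and \emph{costs} $c_i^r\colon K_0\to\mathbb R$, for $r\in[d]$, that have mean zero under the uniform distribution. In state $k$, call $(j,s)$ a \emph{predecessor} of $(i,r)$ if $j\ne i$ and $(i,r)$ is the first step of $i$ after $(j,s)$ in $\prec_k$. Add a state $*$ in which all costs equal $1$ and there are no predecessors. Let $A_i=\{0,\dots,d\}$. Action $0$ pays $0$, and for $r\in[d]$,
$$
u_i(k,r,a_{-i})=-c_i^r(k)+\one\{(j,a_j)\text{ is a predecessor of }(i,r)\text{ for some }j\}.
$$
Under $\nu^\circ$, the state is uniform on $K_0$ and all action sets are $\{0\}$.

We have $\nu^\circ\in\overline{\mathcal V}$. Indeed, let every player's plan delete $1,\dots,d$ in order, each dominated by $0$. With state $*$ and any order, these plans give an admissible distribution, so they belong to $L^*$. With a uniform state $k\in K_0$ and the order $\prec_k$, they give an obedient distribution, because the costs have mean zero. Now apply Theorem~\ref{thm:geometry}.

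Fix a prior and $H\ge1$ such that the law of $(k,\R^H)$ is within $\eps$ of $\nu^\circ$. Call a type \emph{good} if $\R_i^H=\{0\}$. For a good type, let $\theta_i^r\in[H]$ be the round in which $r$ is deleted. For other types put $\theta_i=0$. Let $G$ be the event that $k\in K_0$, all types are good, and $\theta_j^s<\theta_i^r$ whenever $(j,s)$ is a predecessor of $(i,r)$.

\begin{lemma}\label{lem:force}
We have $P(G)=1-O(\eps)$. For all $i$, $r$ and every function $\phi$ on $\{0,\dots,H\}^d$,
\begin{equation}\label{eq:hide}
\bigl|\E[c_i^r(k)\phi(\theta_i)]\bigr|=O(\eps\max|\phi|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar c^r=\E[c_i^r\mid t_i]$. For a good type, $0$ is a best response to some conjecture, so $\bar c^r\ge0$. The other types have probability at most $\eps$, and $\E\bar c^r=O(\eps)$. Hence $\E|\bar c^r|=O(\eps)$, which gives \eqref{eq:hide}.

Fix $(i,r)$ and $(j,s)$. Let $Z$ be the event that all types are good, $(j,s)$ is a predecessor of $(i,r)$, and $\theta_j^s\ge\theta_i^r$. Fix a good $t_i$. Let $v=P(Z\mid t_i)$, and let $b$ be the probability it assigns to some opponent not being good. Consider the following conjecture in round $\theta_i^r$. On $Z$, player $j$ plays $s$, which has survived the previous round. In all other cases good opponents play $0$, and the remaining opponents play any surviving action.

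Action $r$ earns at least $v-\bar c^r$. Since $(j,s)$ is a predecessor of only one step of $i$, every other action earns at most $b$. As $r$ is not a best response, $v<\bar c^r+b$. Integrating gives $P(Z)=O(\eps)$. Sum over the pairs of steps.
\end{proof}

This settles $d=1$. Take two players and two states with opposite orders. Let a player's cost be $1$ when she is last and $-1$ when she is first. Then $\sum_ic_i^1\theta_i^1$ is at least $1$ on $G$ and at least $-H$ always. By \eqref{eq:hide} its mean is $O(\eps H)$, so $H\ge c/\eps$. From now on $d\ge2$.

\subsection{Statistics with Small Range}

For nonnegative integers $a,b$, let
$$
\partial(a,b)=\min\{j\ge0:\lfloor a/2^j\rfloor\ge\lfloor b/2^j\rfloor\}.
$$
This is nonincreasing in $a$, nondecreasing in $b$, positive exactly when $a<b$, and at most $\lceil\log_2(b+1)\rceil$. Moreover,
\begin{equation}\label{eq:step}
\partial(a,b)=\partial(b,c)\quad\text{only if both are zero.}
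\end{equation}
Indeed, a common value $j>0$ gives $\lfloor c/2^{j-1}\rfloor\ge\lfloor a/2^{j-1}\rfloor+2$. Then $\lfloor c/2^j\rfloor>\lfloor a/2^j\rfloor$, whereas $\lfloor a/2^j\rfloor\ge\lfloor b/2^j\rfloor\ge\lfloor c/2^j\rfloor$.

For a tuple $x$, let $x'$ omit its last entry and $x''$ its first. Let $\mathcal F_1$ contain only the identity. Let $\mathcal F_{j+1}$ consist of the functions
$$
x\mapsto\partial\bigl(F(x'),F(x'')\bigr)\quad\text{and}\quad x\mapsto\partial\bigl(F(x''),F(x')\bigr),\qquad F\in\mathcal F_j.
$$
For $e\in\{1,-1\}$, write $x\le_ez$ if $e(-1)^r(z_r-x_r)\ge0$ for all $r$. A function has \emph{sign} $e$ if it is nondecreasing for $\le_e$. Put $H_0=H$ and $H_{j+1}=\lceil\log_2(H_j+1)\rceil$. Since $H_j\ge2^{H_{j+1}-1}$, a bound $H_j\ge\exp_l(c/\eps)$ implies $H\ge\exp_{j+l}(c'/\eps)$ for some $c'>0$ and all small $\eps$.

\begin{lemma}\label{lem:stat}
Every $F\in\mathcal F_j$ has a sign and is at most $H_{j-1}$ on $\{0,\dots,H\}^j$. If a $d$-tuple $x$ is not constant, then $F(x')\ne F(x'')$ for some $F\in\mathcal F_{d-1}$.
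\end{lemma}

\begin{proof}
The identity has sign $-1$. If $x\le_ez$, then $x'\le_ez'$ and $z''\le_ex''$. So if $F$ has sign $e$, the two functions built from it have signs $-e$ and $e$. The bound on the range follows by induction.

For the last assertion, we find for each $j\le d-1$ an $F\in\mathcal F_j$ that is not constant on the windows of $j$ consecutive entries of $x$. This holds for $j=1$. Suppose $F$ differs on two adjacent windows and $j\le d-2$. One of the two functions built from $F$ is positive on their union. That window has a neighbor, and by \eqref{eq:step} the function takes a different value there.
\end{proof}

\subsection{Two Players}

Let $K_0=\{0,\dots,d\}$ and $c_i^r(k)=\one\{k=r\}-\one\{k=0\}$. By \eqref{eq:hide}, the law of $\theta_i$ given any state in $K_0$ is within $O(\eps)$ of its unconditional law. Write $x=\theta_1$ and $y=\theta_2$, and let $x^{(a)}$ be $x$ without its $a$th entry.

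In state $0$, let the players' steps alternate. In state $a\in[d]$, choose the order so that tuples following it satisfy $x^{(a)}\le_{(-1)^a}y'$. To do so, place $y_r$ just before or just after the $r$th entry of $x^{(a)}$, as required, and place $y_d$ last.

On $G\cap\{k=0\}$, both tuples are strictly increasing. Hence they are strictly increasing with unconditional probability $1-O(\eps)$. When they are increasing and $G$ holds, they follow $\prec_k$.

Let $F\in\mathcal F_{d-1}$ have sign $e$. Call $a$ \emph{high} if $(-1)^a=e$, and \emph{low} otherwise. Comparing the tuples in state $a$ and then removing the conditioning gives
\begin{align*}
\E F(x^{(a)})&\le\E F(y')+O(\eps H_{d-2})&&\text{for high }a,\\
\E F(x^{(a)})&\ge\E F(y')-O(\eps H_{d-2})&&\text{for low }a.
\end{align*}
For increasing $x$, the tuples $x^{(a)}$ and $x^{(a+1)}$ differ only in coordinate $a$, where the first is larger. So $F$ is weakly larger at whichever of the two has the high index. Therefore
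$$
\E\bigl|F(x^{(a)})-F(x^{(a+1)})\bigr|=O(\eps H_{d-2}).
$$
Since $x^{(1)}=x''$, $x^{(d)}=x'$ and $F$ is integer-valued, $P(F(x')\ne F(x''))=O(\eps H_{d-2})$. Summing over $F$ and using Lemma~\ref{lem:stat}, we get $1-O(\eps)\le O(\eps H_{d-2})$. Hence $H\ge\exp_{d-2}(c/\eps)$.

\subsection{Three Players}

For a sign $e$, interleave three tuples $x,y,z$ by concatenating the blocks
$$
z_r,\ x_r,\ x_{r+1},\ y_r,\ y_{r+1},\ z_{r+1}
$$
over the $r\in\{0,\dots,d\}$ with $e(-1)^r=-1$, in increasing order. Drop the entries with index $0$ or $d+1$. Let $K_0=\{1\}\times\mathbb Z_3$ if $d=2$, and $K_0=\{1,-1\}\times\mathbb Z_3$ if $d\ge3$. In state $(e,j)$, use the interleaving for $e$, with players $j,j+1,j+2$ in the roles $z,x,y$.

Let $w_i=2$ when $i$ has role $z$, and $w_i=-1$ otherwise. For $d=2$, let $c_i^1=c_i^2=w_i$. For $d\ge3$, let
$$
c_i^1=w_i\one\{e=1\},\qquad c_i^2=w_i\one\{e=-1\},\qquad c_i^r=e\quad(r\ge3).
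$$

Denote by $x,y,z$ the date tuples of the players in these roles. On $G$, the predecessor relations in each block give
$$
z_r<x_r,\quad z_r<y_r,\quad x_{r+1}<z_{r+1},\quad y_{r+1}<z_{r+1},\quad x_{r+1}<y_r,\quad y_{r+1}<x_{r+2},
$$
whenever the indices are in $[d]$. That is,
\begin{equation}\label{eq:nested}
x\le_ez,\qquad y\le_ez,\qquad y'\le_ex''.
\end{equation}
Every state has a complete block, in which $z_r<y_r<z_{r+1}$. So $z$ is not constant on $G$.

For $F\in\mathcal F_{d-1}$, consider the two intervals $J(x)=[F(x''),F(x'))$ and $J(x)=[F(x'),F(x''))$, each empty when its endpoints are reversed. Let $f(x)$ be the length of one of them. The first choice gives a function with the sign of $F$, and the second a function with the opposite sign. Suppose $f$ has sign $e$ and \eqref{eq:nested} holds. The first two relations give $J(x),J(y)\subseteq J(z)$. The third gives $F(y')\le F(x'')$ for the first choice and $F(x'')\le F(y')$ for the second, so $J(x)$ and $J(y)$ are disjoint. Hence
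$$
f(z)\ge f(x)+f(y).
$$
Let $\psi(0)=0$ and $\psi(v)=2+\log_2v$ for $v\ge1$, and put $\phi=\psi\circ f$. By the inequality of arithmetic and geometric means when $f(x)f(y)>0$, and directly otherwise,
$$
2\phi(z)-\phi(x)-\phi(y)\ge2\cdot\one\{f(z)>0\}.
$$
Also $0\le\phi\le\Lambda$, where $\Lambda=2+\log_2H_{d-2}$. Apply \eqref{eq:hide} to $\phi$ and to the cost that equals $w_i$ on the states of sign $e$, and sum over the players. As $P(G)=1-O(\eps)$, this yields
\begin{equation}\label{eq:small}
P\bigl(G,\ \text{the state has sign }e,\ f(z)>0\bigr)=O(\eps\Lambda).
\end{equation}

If $d=2$, take $f(z)=\max(z_2-z_1,0)$. It has sign $1$ and is positive on $G$, so $P(G)=O(\eps\Lambda)$.

If $d\ge3$, recall that $f(x),f(y)\le f(z)$ on $G$ in states of sign $e$. So \eqref{eq:small} bounds, for each player $i$, the probability that the state has sign $e$ and $f(\theta_i)>0$ by $O(\eps\Lambda)$. Applying \eqref{eq:hide} to $c_i^3$ and $\one\{f>0\}$ gives the same bound for the opposite sign. Hence $P(f(\theta_i)>0)=O(\eps\Lambda)$ for every $i$ and each of the finitely many $f$. On $G$ some player's tuple is not constant, so by Lemma~\ref{lem:stat} some $f(\theta_i)$ is positive. Again $P(G)=O(\eps\Lambda)$.

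In both cases $\Lambda\ge c/\eps$ for small $\eps$. Therefore $H\ge\exp_{d-1}(c'/\eps)$, which completes the proof of Theorem~\ref{thm:size}.\qed

\end{document}
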